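\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\bi}{{\bar\imath\,}}
\newcommand{\bj}{{\bar\jmath\,}}
\newcommand{\bk}{{\bar k\,}}
\newcommand{\bl}{{\bar l\,}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EMN}{\operatorname{End}\CC^{M|N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\YMN}{\mathrm{Y}(\gl_{M|N})}
\newcommand{\Yo}{\mathrm{Y}^{\circ}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ot}{\otimes}

\title{Quantum Berezinian and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantum Liouville formula for the Yangian of
$\gl_{M|N}$.
\end{abstract}

\section*{Introduction}

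Let $\YMN$ be the Yangian of the complex Lie superalgebra $\gl_{M|N}$, where
$M,N\geqslant0$ and $M+N>0$. Nazarov \cite{N1} defined two formal power series
with coefficients in this algebra, the quantum contraction $Z(u)$ and the
quantum Berezinian $B(u)$. They are related by his quantum Liouville formula
$B(u+1)=Z(u)\,B(u)$. Its proof was outlined in \cite{N1} and appeared in full
in \cite{N2}. Here we derive the formula for all $M$ and $N$ from the defining
relations, by induction on $M+N$.

The proof in \cite{N2} is a computation with $R$-matrices, symmetrizers and
partial supertraces in $M+N+2$ tensor factors. It uses the centrality of
$Z(u)$, and it relies on \cite{MNO} when $M$ or $N$ is zero. The same method
has been applied to the quantum affine superalgebra in \cite{JLZ}. For $N=0$
there is a short argument with the quantum comatrix, see
\cite[Section~2.10]{M1}. Our proof involves at most two tensor factors. It uses
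no centrality statement, fusion procedure, Hopf algebra structure or
Poincar\'e--Birkhoff--Witt theorem.

In Section~\ref{sec:1} we collect a few standard consequences of the defining
relations. One of them says that a step of Gaussian elimination turns the
matrix of generators of $\YMN$ into a matrix obeying the relations of a smaller
Yangian. This fact can be found in \cite[Section~4]{BK} for $N=0$ and in
\cite{G} in general.

In Section~\ref{sec:2} we find how $Z(u)$ changes under this step. This is the
point of the article. Up to a common factor, the entries of the new matrix are
$2\times2$ quantum minors. When these minors are expanded by rows instead of
columns, the definition of $Z(u)$ applies to them directly. In
Section~\ref{sec:3} we find how $B(u)$ changes, and compare the two answers.

Our recurrence for $B(u)$ is equivalent to Gow's factorization
\cite[Theorem~1]{G}. She used it to prove that $B(u)$ is central, without
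considering $Z(u)$. Recurrences in the rank for central series are known for the
orthogonal and symplectic Yangians \cite{JLM}, the orthosymplectic Yangians
\cite{M2} and the queer Yangian \cite[Section~8]{CW}. These are the closest
precedents of our Proposition~\ref{Zrec} that we know of. The references serve
for attribution only, since everything we need is proved below.

\section{Relations in the Yangian}
\label{sec:1}

Our conventions are those of \cite{N2}. Unless stated otherwise, the indices
$i,j,k,l$ range over $1,\dots,M+N$. The parity $\bi$ is $0$ for $i\leqslant M$
and $1$ for $i>M$. Tensor products of $\ZZ_2$-graded algebras obey the usual
sign rule, and $[\ ,\ ]$ denotes the supercommutator.

The \emph{Yangian} $\YMN$ is the unital associative algebra over $\CC$ with
generators $T_{ij}^{(r)}$ of parity $\bi+\bj$, where $r\geqslant1$. In terms of
the series $T_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}T_{ij}^{(r)}u^{-r}$ its
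defining relations are
\begin{equation}
\label{def}
(u-v)\,[\,T_{ij}(u),T_{kl}(v)\,]\,(-1)^{\bi\bk+\bi\bl+\bk\bl}
=T_{kj}(u)\,T_{il}(v)-T_{kj}(v)\,T_{il}(u)\,.
\end{equation}
Identities in two variables are read in $\YMN[[u^{-1},v^{-1}]][u,v]$. For any
constant $a$ we may substitute $u=v+a$ in them. We may also cancel a factor
$u-v-a$, as one sees by looking at the highest power of $u$. For example,
\eqref{def} with all indices equal to $1$ says that $[\,T_{11}(u),T_{11}(v)\,]$
is annihilated by $u-v-1$ or by $u-v+1$. Hence
\begin{equation}
\label{comm}
[\,T_{11}(u),T_{11}(v)\,]=0\,.
\end{equation}

The next proposition equates the column and row expansions of a $2\times2$
quantum minor.

\begin{Proposition}
\label{minor}
If\/ $\bi=\bj$ and $v=u-(-1)^{\bi}$, then for all $k$ and $l$
\begin{equation}
\label{two}
T_{ij}(u)\,T_{kl}(v)-T_{kj}(u)\,T_{il}(v)\,(-1)^{(\bi+\bk)(\bi+\bl)}
=T_{ij}(v)\,T_{kl}(u)-T_{il}(v)\,T_{kj}(u)\,.
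\end{equation}
\end{Proposition}

\begin{proof}
Exchange $i$ and $k$ in \eqref{def} and put $u-v=(-1)^{\bi}$. This gives
\[
[\,T_{kj}(u),T_{il}(v)\,]\,(-1)^{(\bi+\bk)(\bi+\bl)}
=T_{ij}(u)\,T_{kl}(v)-T_{ij}(v)\,T_{kl}(u)\,.
\]
As $\bi=\bj$, the displayed sign is also the sign in the supercommutator.
Expanding the latter we get \eqref{two}.
\end{proof}

Let $E_{ij}\in\EMN$ be the matrix unit, of parity $\bi+\bj$. By a \emph{matrix}
we mean a sum $X=\sum_{i,j}E_{ij}\ot X_{ij}$ whose entries $X_{ij}$ are series
with coefficients of parity $\bi+\bj$. By the sign rule,
\begin{equation}
\label{mult}
(XY)_{ij}=\sum_k X_{ik}\,Y_{kj}\,(-1)^{(\bi+\bk)(\bj+\bk)}\,.
\end{equation}
The matrix $T(u)$ with entries $T_{ij}(u)$ has leading term $1$, so it is
invertible. We write $T'(u)$ for its inverse and $T'_{ij}(u)$ for the entries of
the inverse. For any matrix $X$ put
\[
X_1=\sum_{i,j}E_{ij}\ot1\ot X_{ij}\,,\qquad
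X_2=\sum_{i,j}1\ot E_{ij}\ot X_{ij}\,.
\]
The element $P=\sum_{i,j}E_{ij}\ot E_{ji}\ot1\,(-1)^{\bj}$ satisfies $P^2=1$
and $PX_1=X_2P$. The relations \eqref{def} are equivalent to
\begin{equation}
\label{rtt}
(u-v-P)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,(u-v-P)\,.
\end{equation}
Indeed, equating the coefficients of $E_{ij}\ot E_{kl}$ in \eqref{rtt} gives
\eqref{def} multiplied by $(-1)^{\bj\bk+\bj\bl+\bk\bl}$.

\begin{Proposition}
\label{omega}
The assignment $T(u)\mapsto T'(-u)$ defines an endomorphism $\omega$ of\/ $\YMN$.
\end{Proposition}

\begin{proof}
By \eqref{rtt} we have
$T'_1(u)\,T'_2(v)\,(u-v-P)=(u-v-P)\,T'_2(v)\,T'_1(u)$. Conjugate this by $P$ and
replace $(u,v)$ by $(-v,-u)$. The result is \eqref{rtt} for the matrix $T'(-u)$.
\end{proof}

One step of Gaussian elimination applied to $T(u)$ produces the matrix
\[
T^\circ(u)=T(u)-T(u)\,\bigl(E_{11}\ot T_{11}(u)^{-1}\bigr)\,T(u)
\]
with the entries
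\begin{equation}
\label{schur}
T^\circ_{kl}(u)=T_{kl}(u)-T_{k1}(u)\,T_{11}(u)^{-1}\,T_{1l}(u)\,
(-1)^{(\bar1+\bk)(\bar1+\bl)}\,.
\end{equation}
Here $\bar1$ is the parity of the index $1$. The first row and the first column
of $T^\circ(u)$ are zero.

Let $\Yo$ be the algebra defined in the same way as $\YMN$, but with the
indices restricted to $2,\dots,M+N$. It is the Yangian of $\gl_{M-1|N}$ if
$M>0$, and of $\gl_{\,0|N-1}$ if $M=0$. For $M+N=1$ it is $\CC$.

\begin{Proposition}
\label{psi}
There is a homomorphism $\psi:\Yo\to\YMN$ such that for $k,l>1$
\[
T_{kl}(u)\mapsto T^\circ_{kl}(u)
\quad\text{and}\quad
T'_{kl}(u)\mapsto T'_{kl}(u)\,.
\]
\end{Proposition}

\begin{proof}
Apply first the endomorphism $\omega$ of $\Yo$, then the homomorphism
$\Yo\to\YMN$ taking each generator to the generator of the same name, and then
the endomorphism $\omega$ of $\YMN$. Call the composition $\psi$. The first map
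takes $T'_{kl}(u)$ to $T_{kl}(-u)$, so $\psi$ takes $T'_{kl}(u)$ to $T'_{kl}(u)$.

The product $T^\circ(u)\,T'(u)=1-T(u)\,(E_{11}\ot T_{11}(u)^{-1})$ agrees with
the identity matrix outside the first column. Since the first column of
$T^\circ(u)$ is zero, the submatrices of $T^\circ(u)$ and $T'(u)$ with indices
$k,l>1$ are inverse to each other. Hence $\psi$ takes $T_{kl}(u)$ to
$T^\circ_{kl}(u)$.
\end{proof}

\section{Quantum contraction}
\label{sec:2}

The \emph{quantum contraction} $Z(u)$ is defined by the first part of the next
proposition. Both parts are known, see \cite{G,N1,N2}. We obtain them from a
single computation.

\begin{Proposition}
\label{Zdef}
{\rm(a)} There is a series $Z(u)\in\YMN[[u^{-1}]]$ such that for all $i$ and $j$
\begin{equation}
\label{Z}
\sum_k T_{kj}(u+M-N)\,T'_{ik}(u)=\delta_{ij}\,Z(u)\,.
\end{equation}
{\rm(b)} If\/ $k,l>1$ then $T_{11}(u)$ commutes with $T'_{kl}(v)$.
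\end{Proposition}

\begin{proof}
The difference $T(u)-T(v)$ is divisible by $u-v$. So there are matrices $F$ and
$G$, whose entries are power series in $u^{-1}$ and $v^{-1}$, such that
\[
T(u)\,T'(v)=1+(u-v)\,F
\quad\text{and}\quad
T'(v)\,T(u)=1+(u-v)\,G\,.
\]
Multiplying \eqref{rtt} by $T'_2(v)$ on the left and on the right, we get
\[
(u-v)\,[\,T_1(u),T'_2(v)\,]
=T_1(u)\,P\,T'_2(v)-T'_2(v)\,P\,T_1(u)
=(u-v)\,(F_1P-P\,G_1)\,.
\]
Cancel $u-v$ and take the coefficient of $E_{ij}\ot E_{kl}$:
\[
[\,T_{ij}(u),T'_{kl}(v)\,]\,(-1)^{(\bi+\bj)(\bk+\bl)}
=\delta_{jk}\,F_{il}\,(-1)^{\bj}
-\delta_{il}\,G_{kj}\,(-1)^{\bi\bj+\bi\bk+\bj\bk}\,.
\]
For $i=j=1$ this proves (b). For $l=i$ it reads
\[
T_{ij}(u)\,T'_{ki}(v)-T'_{ki}(v)\,T_{ij}(u)\,(-1)^{(\bi+\bj)(\bi+\bk)}
=(\delta_{jk}\,F_{ii}-G_{kj})\,(-1)^{\bi}\,.
\]
Sum over $i$. By \eqref{mult} the terms subtracted on the left add up to
$\delta_{jk}+(u-v)\,G_{kj}$. Therefore
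\[
\sum_i T_{ij}(u)\,T'_{ki}(v)
=\delta_{jk}\Bigl(1+\sum_iF_{ii}\,(-1)^{\bi}\Bigr)+(u-v-M+N)\,G_{kj}\,.
\]
The last term vanishes at $u=v+M-N$, which proves (a).
\end{proof}

For the rest of the article put
\[
w=u+M-N
\quad\text{and}\quad
c=(-1)^{\bar1}\,.
\]
Thus $c=1$ if $M>0$, and $c=-1$ if $M=0$. Passing from $\YMN$ to $\Yo$ replaces
$w$ by $w-c$. Let $Z^\circ(u)$ be the image under $\psi$ of the quantum
contraction of $\Yo$. If $M+N=1$, put $Z^\circ(u)=1$.

\begin{Proposition}
\label{Zrec}
We have $Z(u)=T_{11}(w-c)^{-1}\,T_{11}(w)\,Z^\circ(u)$, and the three factors
on the right commute with each other.
\end{Proposition}

\begin{proof}
If $M+N=1$ then $w-c=u$, and the claim follows from \eqref{Z} and \eqref{comm}.
Let $M+N>1$. Proposition~\ref{minor} with $i=j=1$ gives
\begin{multline*}
T_{11}(w)\,T_{kl}(w-c)-T_{k1}(w)\,T_{1l}(w-c)\,(-1)^{(\bar1+\bk)(\bar1+\bl)}\\
=T_{11}(w-c)\,T_{kl}(w)-T_{1l}(w-c)\,T_{k1}(w)\,.
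\end{multline*}
For $l=1$ the right hand side is zero, so
$T_{k1}(w)=T_{11}(w)\,T_{k1}(w-c)\,T_{11}(w-c)^{-1}$. Substitute this into the
left hand side for $l=2$. By \eqref{schur} we obtain for every $k$
\begin{equation}
\label{key}
T_{11}(w)\,T^\circ_{k2}(w-c)=T_{11}(w-c)\,T_{k2}(w)-T_{12}(w-c)\,T_{k1}(w)\,.
\end{equation}
Now multiply \eqref{key} by $T'_{2k}(u)$ on the right and sum over $k$. The
three sums that appear are
\[
\sum_kT^\circ_{k2}(w-c)\,T'_{2k}(u)=Z^\circ(u)\,,\quad
\sum_kT_{k2}(w)\,T'_{2k}(u)=Z(u)\,,\quad
\sum_kT_{k1}(w)\,T'_{2k}(u)=0\,.
\]
The second and third equalities are cases of \eqref{Z}. The first is the image
under $\psi$ of \eqref{Z} for $\Yo$, because the term with $k=1$ is zero. Hence
\[
T_{11}(w)\,Z^\circ(u)=T_{11}(w-c)\,Z(u)\,.
\]
The image of $\psi$ is generated by the coefficients of the series $T'_{kl}(u)$
with $k,l>1$. So the three factors commute by Proposition~\ref{Zdef}(b) and
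\eqref{comm}.
\end{proof}

\section{Quantum Berezinian}
\label{sec:3}

Write $(-1)^\sigma$ for the sign of a permutation $\sigma$, and recall that
$w=u+M-N$. The \emph{quantum Berezinian} of $T(u)$ is $B(u)=C(u)\,D(u)$, where
\begin{align*}
C(u)&=\sum_{\sigma\in\Sym_M}(-1)^\sigma\,
T_{\sigma(1)1}(w-1)\,T_{\sigma(2)2}(w-2)\cdots T_{\sigma(M)M}(w-M)\,,\\
D(u)&=\sum_{\sigma\in\Sym_N}(-1)^\sigma\,
T'_{M+1,M+\sigma(1)}(u-N)\cdots T'_{M+N,M+\sigma(N)}(u-1)\,.
\end{align*}
In $D(u)$ the arguments increase by $1$ from left to right. We take $C(u)=1$ if
$M=0$, and $D(u)=1$ if $N=0$. Here is the quantum Liouville formula of
\cite{N1,N2}.

\begin{Theorem}
\label{main}
For all $M$ and $N$ the identity $B(u+1)=Z(u)\,B(u)$ holds in $\YMN[[u^{-1}]]$.
\end{Theorem}

We need one more proposition. Let $B^\circ(u)$, $C^\circ(u)$ and $D^\circ(u)$ be
the images under $\psi$ of the corresponding series for $\Yo$. If $M+N=1$, all
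three are $1$. The proof below is by column operations when $M>0$, and by
Cramer's rule when $M=0$. We carry these out with exterior variables, as is
customary for Manin matrices \cite{CFR}.

\begin{Proposition}
\label{Brec}
If\/ $M>0$ then $B(u)=T_{11}(w-1)\,B^\circ(u)$. If\/ $M=0$ then
$B(u)=T_{11}(w)^{-1}B^\circ(u)$.
\end{Proposition}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be the generators of an exterior algebra, taken to
commute with $\YMN$. Call an expression \emph{alternating} in two indices if it
changes sign when they are exchanged and vanishes when they are equal.

Let $M>0$. For $j\leqslant M$ put
\[
\alpha_j(u)=\sum_{i=1}^M\xi_i\,T_{ij}(u)
\quad\text{and}\quad
\alpha^\circ_j(u)=\sum_{i=2}^M\xi_i\,T^\circ_{ij}(u)
=\alpha_j(u)-\alpha_1(u)\,T_{11}(u)^{-1}\,T_{1j}(u)\,.
\]
For $i<k$ the coefficient of $\xi_i\,\xi_k$ in $\alpha_j(u)\,\alpha_l(u-1)$ is
the left hand side of \eqref{two}, with all four indices even. The right hand
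side shows that this product is alternating in $j$ and $l$. By exchanging
adjacent indices we deduce that
\[
\alpha_1(w-1)\cdots\alpha_{j-1}(w-j+1)\,\alpha_1(w-j)=0
\quad\text{for}\quad j=2,\dots,M\,.
\]
So in the product $\alpha_1(w-1)\cdots\alpha_M(w-M)$ we may replace $\alpha_j$
by $\alpha^\circ_j$ successively for $j=M,\dots,2$:
\[
\alpha_1(w-1)\,\alpha_2(w-2)\cdots\alpha_M(w-M)
=\alpha_1(w-1)\,\alpha^\circ_2(w-2)\cdots\alpha^\circ_M(w-M)\,.
\]
On the right, $\xi_1$ occurs in the first factor only. Comparing the
coefficients of $\xi_1\cdots\xi_M$ gives $C(u)=T_{11}(w-1)\,C^\circ(u)$.
Moreover $D(u)=D^\circ(u)$ by Proposition~\ref{psi}. This proves the first claim.

Let $M=0$, so that all indices are odd and $w=u-N$. Put
$\beta_i(u)=\sum_j\xi_j\,T'_{ij}(u)$. Apply $\omega$ to \eqref{two}, where now
$v=u+1$, and then replace $u$ by $-u-1$:
\[
T'_{ij}(u+1)\,T'_{kl}(u)-T'_{kj}(u+1)\,T'_{il}(u)
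=T'_{ij}(u)\,T'_{kl}(u+1)-T'_{il}(u)\,T'_{kj}(u+1)\,.
\]
For $j<l$ the right hand side is the coefficient of $\xi_j\,\xi_l$ in
$\beta_i(u)\,\beta_k(u+1)$. The left hand side shows that this product is
alternating in $i$ and $k$. Put $\gamma=\beta_2(w+1)\cdots\beta_N(w+N-1)$.
For $i>1$ the product $\beta_i(w)\,\gamma$ has a repeated index, so it is zero.
By the definition of the Berezinian and by Proposition~\ref{psi},
\[
\beta_1(w)\,\gamma=\xi_1\cdots\xi_N\,B(u)
\quad\text{and}\quad
\xi_1\,\gamma=\xi_1\cdots\xi_N\,B^\circ(u)\,.
\]
By \eqref{mult} we have $\sum_iT_{1i}(w)\,\beta_i(w)=\xi_1$. Multiplying this by
$\gamma$ on the right gives $T_{11}(w)\,B(u)=B^\circ(u)$.
\end{proof}

Theorem~\ref{main} now follows by induction on $M+N$. We have
$B^\circ(u+1)\,B^\circ(u)^{-1}=Z^\circ(u)$. This is trivial for $M+N=1$, and
otherwise it is the image under $\psi$ of the theorem for $\Yo$. Hence by
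Proposition~\ref{Brec}
\[
B(u+1)\,B(u)^{-1}=
\begin{cases}
\,T_{11}(w)\,Z^\circ(u)\,T_{11}(w-1)^{-1}&\text{if }M>0\,,\\[2pt]
\,T_{11}(w+1)^{-1}\,Z^\circ(u)\,T_{11}(w)&\text{if }M=0\,.
\end{cases}
\]
In both cases the right hand side is $Z(u)$ by Proposition~\ref{Zrec}. \qed

\medskip

We have never divided by an integer. So the theorem and its proof remain valid
for the algebra defined by the relations \eqref{def} over any commutative ring.

\begin{thebibliography}{99}

\bibitem{BK}
Brundan J., Kleshchev A., Parabolic presentations of the Yangian $Y(\gl_n)$,
\textit{Comm. Math. Phys.} \textbf{254} (2005), 191--220.

\bibitem{CW}
Chang Z., Wang Y., A Drinfeld presentation of the queer super-Yangian,
arXiv:2503.03181.

\bibitem{CFR}
Chervov A., Falqui G., Rubtsov V., Algebraic properties of Manin matrices~1,
\textit{Adv. in Appl. Math.} \textbf{43} (2009), 239--315, arXiv:0901.0235.

\bibitem{G}
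Gow L., On the Yangian $Y(\gl_{m|n})$ and its quantum Berezinian,
\textit{Czechoslovak J. Phys.} \textbf{55} (2005), 1415--1420,
arXiv:math/0501041.

\bibitem{JLZ}
Jing N., Li Z., Zhang J., Quantum Berezinian for quantum affine superalgebra
$\mathrm{U}_q(\widehat{\gl}_{M|N})$, arXiv:2412.19385.

\bibitem{JLM}
Jing N., Liu M., Molev A., Isomorphism between the $R$-matrix and Drinfeld
presentations of Yangian in types $B$, $C$ and $D$,
\textit{Comm. Math. Phys.} \textbf{361} (2018), 827--872, arXiv:1705.08155.

\bibitem{M1}
Molev A., Yangians and their applications, in \textit{Handbook of Algebra},
Vol.~3, North-Holland, Amsterdam, 2003, 907--959, arXiv:math/0211288.

\bibitem{M2}
Molev A., A Drinfeld-type presentation of the orthosymplectic Yangians,
arXiv:2112.10419.

\bibitem{MNO}
Molev A., Nazarov M., Olshanski G., Yangians and classical Lie algebras,
\textit{Russian Math. Surveys} \textbf{51} (1996), 205--282,
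arXiv:hep-th/9409025.

\bibitem{N1}
Nazarov M., Quantum Berezinian and the classical Capelli identity,
\textit{Lett. Math. Phys.} \textbf{21} (1991), 123--131.

\bibitem{N2}
Nazarov M., Yangian of the general linear Lie superalgebra,
\textit{SIGMA} \textbf{16} (2020), 112, arXiv:2011.02361.

\end{thebibliography}

\end{document}
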